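\documentclass[12pt]{article}

\usepackage[reqno]{amsmath}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{pro}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cQ}{\mathcal Q}

\title{A note on counting singular points of local $L_\infty(L^{3,\infty})$-solutions to the Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short direct proof of Seregin's theorem that a suitable weak solution to the Navier-Stokes equations lying locally in $L_\infty(L^{3,\infty})$ has finitely many singular points at each time, both in the interior and up to a flat part of the boundary. The proof bounds their number by $c_0M^6$, where $M$ is the norm of the velocity in this space and $c_0$ is an absolute constant.
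\end{abstract}

\section{Introduction}

The starting point of this note is a theorem of Choe, Wolf, and Yang \cite{CWY}: a weak solution to the Cauchy problem that stays bounded in $L^{3,\infty}(\mathbb R^3)$ has only finitely many singular points at any fixed time. Seregin \cite{S2019} proved the same for local suitable weak solutions, in the interior and near a flat boundary. Both proofs perform two successive blow-ups and end with backward uniqueness for the heat operator. In the whole space, Barker and Prange \cite{BP} obtained a quantitative version by means of Carleman inequalities. Barker \cite{Barker} then found a short proof, without backward uniqueness, of the bound $cM^{20}$ at the first blow-up time. He needs the $L^{3,\infty}$-bound only along a sequence of times, which we do not recover. However, his argument rests on a global energy estimate for the Cauchy problem and does not cover the local theorems of \cite{S2019}.

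Our aim is to derive those theorems from one linear recursion. The only results about fluids that we quote are the basic $\varepsilon$-regularity theorem and two standard estimates for the linear Stokes system. No compactness argument, unique continuation, or a priori bound on scaled energies is needed, and a single argument handles interior and boundary points.

We write $z=(x,t)$, $L_{s,l}=L_l(L_s)$ with $l$ the exponent in time, and
$$\|g\|_{L^{3,\infty}(\Omega)}=\sup_{\alpha>0}\alpha\,|\{x\in\Omega:|g(x)|>\alpha\}|^{\frac13}.$$
As usual, $B(x_0,r)$ is an open ball, $B^+(x_0,r)=\{x\in B(x_0,r):x_3>x_{03}\}$, and $Q(z_0,r)$, $Q^+(z_0,r)$ are their products with $]t_0-r^2,t_0[$. The centre is omitted if it is the origin, and the radius is omitted if it equals $1$. The letter $c$ denotes absolute constants.

We begin with the interior setting. Let $\Omega\subset\mathbb R^3$ be a domain and $Q_T=\Omega\times]0,T[$.

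\begin{definition}[\cite{CKN,Lin}]\label{sws}
Let $v\in L_{2,\infty}(Q_T)$, $\nabla v\in L_2(Q_T)$, and $q\in L_{\frac32}(Q_T)$. The pair $v,q$ is called a suitable weak solution in $Q_T$ if
$$\partial_tv+v\cdot\nabla v-\Delta v+\nabla q=0,\qquad {\rm div}\,v=0$$
as distributions and if, for all $0\le\varphi\in C_0^\infty(\Omega\times]0,2T[)$ and a.a.\ $t\in]0,T[$,
\begin{multline}\label{lei}
\int_\Omega\varphi|v|^2(x,t)\,dx+2\int_0^t\!\int_\Omega\varphi|\nabla v|^2\,dxdt'\\
\le\int_0^t\!\int_\Omega\Big(|v|^2(\partial_t\varphi+\Delta\varphi)+(|v|^2+2q)\,v\cdot\nabla\varphi\Big)dxdt'.
\end{multline}
\end{definition}

A point $z_0$ is \emph{singular} if there is no $r>0$ for which $v$ is essentially bounded on the part of $Q(z_0,r)$ where it is defined.

\begin{theorem}\label{interior}
There is an absolute constant $c_0$ with the following property. If $v,q$ is a suitable weak solution in $Q_T$ and
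\begin{equation}\label{M}
\|v\|_{L_\infty(0,T;L^{3,\infty}(\Omega))}\le M<\infty,
\end{equation}
then, for each $t_0\in]0,T]$, the set $\Omega\times\{t_0\}$ contains at most $c_0M^6$ singular points.
\end{theorem}

For the boundary setting, put $\Gamma=\{x:|x|<1,\ x_3=0\}$.

\begin{definition}[\cite{S2019,SS}]\label{swsbc}
The pair $v,q$ is called a suitable weak solution in $Q^+$ if $v=0$ on $\Gamma\times]-1,0[$ in the sense of traces and the conditions of Definition \ref{sws} hold with $B^+$ and $]-1,0[$ in place of $\Omega$ and $]0,T[$, the local energy inequality being required for all $0\le\varphi\in C_0^\infty(B\times]-1,1[)$.
\end{definition}

\begin{theorem}\label{boundary}
If $v,q$ is a suitable weak solution in $Q^+$ and
\begin{equation}\label{Mbc}
\|v\|_{L_\infty(-1,0;L^{3,\infty}(B^+))}\le M<\infty,
\end{equation}
then, for each $t_0\in]-1,0]$, the set $(B^+\cup\Gamma)\times\{t_0\}$ contains at most $c_0M^6$ singular points.
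\end{theorem}

These statements contain the two theorems of \cite{S2019}, which assert finiteness in $\overline\Omega_1\times\{T\}$ for $\Omega_1\Subset\Omega$ and in $\overline B{}^+(r_0)\times\{0\}$ for $0<r_0<1$. The exponent $6$ is not claimed to be optimal. The regularity criteria on one time slice, through which \cite{CWY} and \cite{S2019} proceed, are neither used nor reproved here.

To treat both settings at once, let $\cB(x_0,r)=B(x_0,r)$ if $x_0$ is an interior point (of $\Omega$ or of $B^+$), and let $\cB(x_0,r)=B^+(x_0,r)$ if, in the boundary setting, $x_0\in\Gamma$. Put $\cQ(z_0,r)=\cB(x_0,r)\times]t_0-r^2,t_0[$. We call $r$ \emph{admissible} for $z_0$ if $\cQ(z_0,r)$ lies in the domain of the solution; all small radii are admissible. We need two scale invariant quantities:
$$\Psi(r;z_0)=\frac1{r^2}\int_{\cQ(z_0,r)}\big(|v|^3+|q|^{\frac32}\big)dz,$$
$$H(r;z_0)=\frac1{r^2}\int_{t_0-r^2}^{t_0}\Big(\frac1{\sqrt r}\int_{\cB(x_0,r)}|v|^{\frac52}dx\Big)^{\frac{12}5}dt.$$
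The next statement holds for every suitable weak solution, without assumptions (\ref{M}) or (\ref{Mbc}).

\begin{pro}\label{recursion}
There are absolute constants $\varepsilon_0>0$, $c_1>0$, and $0<\theta<1$ such that, for every singular point $z_0$ and every admissible $r$,
\begin{equation}\label{rec}
\varepsilon_0\le\Psi(\theta r;z_0)\le\tfrac12\Psi(r;z_0)+c_1H(r;z_0).
\end{equation}
\end{pro}

The theorems follow by summing (\ref{rec}) over the singular points. The key observation is that the sum of $H$ over any number of disjoint cylinders of the same radius and final time is at most $cM^6$, although the $L^{3,\infty}$-norm itself is not additive.

Several ingredients are borrowed. Counting singular points by summation over disjoint cylinders goes back to Neustupa \cite{Neustupa} and Seregin \cite{S2001}, in the $L_3$-case. Wang and Zhang \cite{WZ} combine such a summation with an iteration over scales, under a different critical assumption. Proposition \ref{recursion} is a variant of the decay estimates in \cite{S2002,S2006,GKT}, and its proof uses the pressure splitting of \cite{S2002}. The analogue of $H$ built on the $L_2$-norm appears in a Caccioppoli inequality of Chae and Wolf, quoted in \cite{CWY}. In the interior, a one-scale criterion without pressure such as \cite{WWZ} could play the role of Proposition \ref{recursion}, but its proof is much longer and we do not use it.

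\section{Proof of Theorems \ref{interior} and \ref{boundary}}

Take any $P$ distinct singular points $z_k=(x_k,t_0)$, $k=1,\dots,P$. In the boundary setting, some of the $x_k$ may lie on $\Gamma$ and others in $B^+$. Choose $R>0$ admissible for all of them and so small that the sets $\cB(x_k,R)$ are pairwise disjoint. We claim that
\begin{equation}\label{sum}
\sum_{k=1}^PH(r;z_k)\le c_2M^6,\qquad 0<r\le R,
\end{equation}
with an absolute constant $c_2$.

Fix $r$ and a time $t$ at which the $L^{3,\infty}$-norm of $v(\cdot,t)$ is at most $M$. For any subset $F$ of the spatial domain with $0<|F|<\infty$,
\begin{equation}\label{layer}
\int_F|v(x,t)|^{\frac52}dx\le\frac52\int_0^\infty\alpha^{\frac32}\min\{|F|,M^3\alpha^{-3}\}\,d\alpha=6M^{\frac52}|F|^{\frac16}.
\end{equation}
Arrange the $P$ numbers $r^{-\frac12}\int_{\cB(x_k,r)}|v(x,t)|^{\frac52}dx$ in non-increasing order, $b_1\ge\dots\ge b_P$. Apply (\ref{layer}) to the union $F$ of the $j$ sets that correspond to $b_1,\dots,b_j$. They are disjoint and $|F|\le cjr^3$, so
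$$jb_j\le b_1+\dots+b_j\le cM^{\frac52}j^{\frac16}.$$
Hence $b_j\le cM^{\frac52}j^{-\frac56}$, and
$$\sum_{j=1}^Pb_j^{\frac{12}5}\le cM^6\sum_{j=1}^\infty j^{-2}=c_2M^6.$$
The left-hand side does not depend on the ordering. Averaging it over $t\in]t_0-r^2,t_0[$ gives (\ref{sum}).

Now let $S_n=\sum_{k=1}^P\Psi(\theta^nR;z_k)$, so that $S_0<\infty$. By (\ref{rec}) and (\ref{sum}),
$$P\varepsilon_0\le S_{n+1}\le\tfrac12S_n+c_1c_2M^6,\qquad n=0,1,\dots$$
Therefore $P\varepsilon_0\le2^{-n}S_0+2c_1c_2M^6$ for all $n\ge1$. Letting $n\to\infty$, we obtain $P\le c_0M^6$ with $c_0=2c_1c_2/\varepsilon_0$. This proves both theorems. \qed

\section{Proof of Proposition \ref{recursion}}

We first state the three known facts to be used. Here $\cB(r)$, $\cQ(r)$ stand either for $B(r)$, $Q(r)$ or for $B^+(r)$, $Q^+(r)$.

\medskip\noindent
{\bf (A) $\varepsilon$-regularity.} {\it There is an absolute constant $\varepsilon_0>0$ such that, if $v,q$ is a suitable weak solution in $\cQ(1)$ and $\int_{\cQ(1)}(|v|^3+|q|^{\frac32})dz<\varepsilon_0$, then $v$ is bounded near the origin.}

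See \cite{CKN,Lin,LS} for the interior case, and \cite{S2002} and \cite[Section 3]{SS} for the boundary case.

\medskip\noindent
{\bf (B) Solvability of the Stokes problem} \cite{GS}. {\it Let $G\subset\mathbb R^3$ be a smooth bounded domain, $G_*=G\times]-\frac14,0[$, and $f\in L_{s,l}(G_*)$ with $1<s,l<\infty$. There exist $w$, vanishing on the parabolic boundary of $G_*$, and $\pi$, with zero mean over $G$ for a.a.\ $t$, such that
$$\partial_tw-\Delta w+\nabla\pi=f,\qquad{\rm div}\,w=0\qquad\mbox{in }G_*.$$
The $L_{s,l}(G_*)$-norms of $w$, $\nabla w$, $\nabla^2w$, $\partial_tw$, and $\nabla\pi$ are at most $C(G,s,l)\|f\|_{L_{s,l}(G_*)}$.}

\medskip\noindent
{\bf (C) Local bound for the Stokes pressure.} {\it Let $u,\nabla u,p\in L_{\frac32}(\cQ(\frac12))$ satisfy $\partial_tu-\Delta u+\nabla p=0$ and ${\rm div}\,u=0$ as distributions, with $u|_{x_3=0}=0$ in the boundary case. Then}
$$\int_{-1/64}^0\|p(\cdot,t)\|^{\frac32}_{L_\infty(\cB(\frac18))}dt\le c\int_{\cQ(\frac12)}\big(|\nabla u|^{\frac32}+|p|^{\frac32}\big)dz.$$

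In the interior case this is the mean value property, since $p(\cdot,t)$ is harmonic for a.a.\ $t$. In the boundary case, Theorems 2.5 and 2.3 of \cite{SS} (see also \cite{S2009}), rescaled and taken with $s=l=\frac32$ and $m=4$, give
$$\|\nabla p\|_{L_{4,\frac32}(Q^+(\frac18))}\le c\Big(\|\nabla u\|_{L_{\frac32}(Q^+(\frac12))}+\|p\|_{L_{\frac32}(Q^+(\frac12))}\Big),$$
and it remains to use the embedding $W^1_4(B^+(\frac18))\subset L_\infty(B^+(\frac18))$.

\medskip
We turn to the proof. Passing to $rv(x_0+rx,t_0+r^2t)$ and $r^2q(x_0+rx,t_0+r^2t)$, we may assume that $z_0=0$, $r=1$, and $v,q$ is a suitable weak solution in $\cQ(1)$. Write $\Psi=\Psi(1;0)$ and $H=H(1;0)=\int_{-1}^0\|v\|^6_{L_{5/2}(\cB(1))}dt$. We may assume that $H<\infty$.

The origin is singular, so (A) and scaling give $\Psi(\varrho;0)\ge\varepsilon_0$ for all $0<\varrho\le1$. This is the first inequality in (\ref{rec}). It also lets us replace lower powers of $\Psi$ by $\Psi$ itself:
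\begin{equation}\label{lower}
\Psi^{\frac23}+\Psi^{\frac34}\le c\Psi.
\end{equation}

\emph{The velocity.} In the local energy inequality, take a fixed $\varphi$ equal to $1$ on $Q(\frac12)$. By H\"older's inequality and (\ref{lower}),
\begin{equation}\label{energy}
\int_{\cQ(\frac12)}\big(|v|^2+|\nabla v|^2\big)dz\le c\int_{\cQ(1)}\big(|v|^2+|v|^3+|q||v|\big)dz\le c\Psi.
\end{equation}
For a.a.\ $t$, with all norms taken over $\cB(\frac12)$, the H\"older and Sobolev inequalities give
$$\|v\|_{L_3}^2+\|v\cdot\nabla v\|_{L_{10/9}}\le\|v\|_{L_2}\|v\|_{L_6}+\|v\|_{L_{5/2}}\|\nabla v\|_{L_2}\le c\|v\|_{L_{5/2}}\|v\|_{W^1_2}.$$
Raise this to the power $\frac32$ and integrate over $]-\frac14,0[$. H\"older's inequality with exponents $4$ and $\frac43$, together with (\ref{energy}), yields
\begin{equation}\label{nonlin}
\int_{\cQ(\frac12)}|v|^3dz+\|v\cdot\nabla v\|^{\frac32}_{L_{\frac{10}9,\frac32}(\cQ(\frac12))}\le cJ,\qquad J:=H^{\frac14}\Psi^{\frac34}.
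\end{equation}

\emph{The pressure.} Fix, once and for all, a smooth domain $G$ with $\cB(\frac12)\subset G\subset\cB(1)$. In the boundary case, $\partial G$ then contains the flat part of $\partial B^+(\frac12)$. Let $w,\pi$ be given by (B), with $s=\frac{10}9$, $l=\frac32$, and $f$ equal to $-v\cdot\nabla v$ in $\cQ(\frac12)$ and to zero elsewhere. The embedding $W^1_{10/9}(G)\subset L_{3/2}(G)$, Poincar\'e's inequality for $\pi$, and (\ref{nonlin}) show that
\begin{equation}\label{w}
\int_{\cQ(\frac12)}\big(|w|^{\frac32}+|\nabla w|^{\frac32}+|\pi|^{\frac32}\big)dz\le cJ.
\end{equation}
The functions $u=v-w$ and $p=q-\pi$ satisfy the assumptions of (C). Hence, for $0<\theta\le\frac18$,
\begin{equation}\label{p}
\int_{\cQ(\theta)}|p|^{\frac32}dz\le c\theta^3\int_{\cQ(\frac12)}\big(|\nabla u|^{\frac32}+|p|^{\frac32}\big)dz\le c\theta^3(\Psi+J).
\end{equation}
In the last step we used (\ref{w}) and the bound $\int_{\cQ(\frac12)}|\nabla v|^{\frac32}dz\le c\Psi^{\frac34}\le c\Psi$, which follows from (\ref{energy}) and (\ref{lower}).

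\emph{The recursion.} Since $q=p+\pi$, estimates (\ref{nonlin})--(\ref{p}) and Young's inequality give
$$\Psi(\theta;0)\le c\theta\Psi+c\theta^{-2}J=c\theta\Psi+c\,(\theta^{-11}H)^{\frac14}(\theta\Psi)^{\frac34}\le c_3\big(\theta\Psi+\theta^{-11}H\big),$$
where $c_3$ is an absolute constant serving both cases. The choice $\theta=\min\{\frac18,\frac1{2c_3}\}$ and $c_1=c_3\theta^{-11}$ gives the second inequality in (\ref{rec}). \qed

\end{document}
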